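# Ghilardi's construction of free Heyting algebras, without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilardi described the free Heyting algebra over a finite distributive lattice as the union of an explicit chain of finite lattices. Bezhanishvili and Gehrke rederived this description by Birkhoff duality and coalgebra. We give a short, self-contained proof. We write down the homomorphism required by the universal property and verify it with two rules on finite sets: deleting a point and splitting into rooted pieces. The first rule comes from currying and the second from distributivity. No duality, prime filters or Kripke completeness are used.

## 1. The theorem

Lattices are bounded and distributive, and homomorphisms preserve the bounds. For a finite poset $X$, let $\mathcal O(X)$ be its lattice of downsets. For $x\in X$ and $U,V\subseteq X$ put
$$
{\downarrow}x=\{y: y\le x\},\qquad {\Downarrow}x=\{y: y<x\},\qquad U\Rightarrow V=(X\setminus U)\cup V .
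$$
A subset $T\subseteq X$ is *rooted* if it has a greatest element, its *root* $r(T)$.

Fix a finite poset $X_0$. Recursively, let $X_{k+1}$ be the set of good rooted subsets of $X_k$, ordered by inclusion. Here every subset of $X_0$ is *good*, and for $k\ge1$ a set $S\subseteq X_k$ is *good* if it satisfies Ghilardi's condition:

> **(G)** For all $x\in S$ and $y\in X_k$ with $y\le x$, there is $z\in S$ with $z\le x$ and $r(z)=r(y)$.

Put $D_k=\mathcal O(X_k)$. The root maps $r:X_{k+1}\to X_k$ are monotone, so they give lattice homomorphisms $i=r^{-1}:D_k\to D_{k+1}$. Let $D_\omega$ be the direct limit. For $S\subseteq X_k$ and $U,V\in D_k$, define elements of $D_{k+1}$ by
$$
[S]=\{T\in X_{k+1}:T\subseteq S\},\qquad U\to_kV=[U\Rightarrow V].
$$

**Theorem** (Ghilardi [7]; Bezhanishvili–Gehrke [4, 5.5–5.7]). *The maps $i$ are injective, and the operations $\to_k$ induce a Heyting implication on $D_\omega$. Every lattice homomorphism $f_0$ from $D_0$ to a Heyting algebra $H$ extends uniquely to a Heyting homomorphism $D_\omega\to H$. The sublattice $D_k$ consists of the values of the terms over $D_0$ of implication depth at most $k$.*

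If $X_0=(\mathcal P(n),\supseteq)$, then by disjunctive normal form $D_0$ is the free distributive lattice on $n$ generators. In that case $D_\omega$ is the free Heyting algebra on $n$ generators.

## 2. Earlier proofs and what is new

The construction is due to Ghilardi [7], following work of Urquhart [10]. Further accounts are in [5] and [8]; Butz [5] treats all finitely presented Heyting algebras. I know of two routes to the theorem.

**Successive quotients.** Bezhanishvili and Gehrke [4] start from the free lattice on formal implications. They impose the axioms one at a time and compute the Birkhoff dual of each quotient, passing through weak Heyting and pre-Heyting algebras. Coumans and van Gool [6] place this method in a general theory of partial algebras.

**Relatively open maps.** This is Ghilardi's route, and the simplest I know. Almeida [1] extends it to arbitrary distributive lattices. I follow the accounts in [1, §3] and [3, §3]; I have not seen the reworked version in [2]. Even for finite $D_0$, where the topology can be omitted, this route has three ingredients:

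1. A duality that supplies points for the target algebra. One uses either its prime filters or the Birkhoff duals of its finite sublattices.
2. A correspondence lemma: a homomorphism preserves specified implications if and only if its dual map is relatively open.
3. A lifting lemma: a relatively open map $h$ into $X_k$ has a unique relatively open lift to $X_{k+1}$, which sends $w$ to the image of ${\downarrow}w$ under $h$.

**What is new** is the proof of the universal property, which uses none of these ingredients and computes no quotients. We extend $f_k:D_k\to H$ from downsets to all subsets by an explicit formula, obtaining $\bar f_k$, and put
$$
f_{k+1}(W)=\bigvee_{T\in W}\bar f_k(T).
$$
Everything then follows from the identity $f_{k+1}[S]=\bar f_k(S)$. Its proof is a finite calculation inside $H$, and the calculation is the same for every $H$. So the target never has to be represented, and nothing has to be translated between algebras and posets. Section 3 is the entire proof and invokes no outside result.

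The elementary facts in §3.1 are standard and are reproved for completeness. The normal form (3) is essentially that of [4, Theorem 3.7(ii)]. Deleting points that lack a witness is in the spirit of Pratt's elimination method [9]. I do not reprove Almeida's extension to infinite lattices.

## 3. Proof of the theorem

### 3.1. $D_\omega$ is a Heyting algebra generated by $D_0$

The witness in (G) lies below $x$, so intersecting with a downset preserves goodness. Hence
$$
S\subseteq X_k\text{ good and }x\in S\quad\text{imply}\quad S\cap{\downarrow}x\in X_{k+1}. \tag{1}
$$
The set $X_k$ is good (take $z=y$), so ${\downarrow}x\in X_{k+1}$ for every $x\in X_k$. Thus $r$ is onto and $i$ is injective. Also $iU=[U]$ for $U\in D_k$, because a rooted set lies inside a downset exactly when its root does.

For $T\in X_{k+2}$ we have
$$
r(T)=\{r(z):z\in T\}. \tag{2}
$$
Indeed, if $z\in T$ then $r(z)\in z\subseteq r(T)$. Conversely, let $p\in r(T)$. By (1) we may apply (G) to $x=r(T)$ and $y=r(T)\cap{\downarrow}p$, obtaining $z\in T$ with $r(z)=p$.

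By (2), $i[S]=[r^{-1}S]$ for all $S\subseteq X_k$. In particular $i(U\to_kV)=iU\to_{k+1}iV$, so the $\to_k$ define an operation on $D_\omega$. It is a Heyting implication, because for $U,V,W\in D_k$,
$$
W\cap U\subseteq V\iff W\subseteq (U\Rightarrow V)\iff [W]\subseteq[U\Rightarrow V].
$$
For the last equivalence, note that $x\in{\downarrow}x\in[W]$ whenever $x\in W$.

Since $({\downarrow}x\Rightarrow{\Downarrow}x)=X_k\setminus\{x\}$, every $W\in D_{k+1}$ has the normal form
$$
W=\bigcup_{T\in W}[T]=\bigcup_{T\in W}\ \bigcap_{x\in X_k\setminus T}({\downarrow}x\to_k{\Downarrow}x). \tag{3}
$$
So $D_{k+1}$ is the lattice generated by the implications between elements of $D_k$. This proves the statement about depth and the uniqueness of extensions. It remains to prove existence.

### 3.2. From downsets to all subsets

**Lemma 1.** *Let $X$ be a finite poset, $H$ a Heyting algebra and $f:\mathcal O(X)\to H$ a lattice homomorphism. For $S\subseteq X$ put*
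$$
\bar f(S)=\bigwedge_{x\in X\setminus S}\big(f({\downarrow}x)\to f({\Downarrow}x)\big).
$$
*Then $\bar f$ sends finite intersections to meets, and $\bar f(U\Rightarrow V)=f(U)\to f(V)$ for all downsets $U,V$. In particular, taking $U=X$, the map $\bar f$ extends $f$.*

*Proof.* The first claim is immediate. Let $h=\bar f(U\Rightarrow V)$, a meet indexed by $U\setminus V$. For $x\in U\setminus V$ we have ${\downarrow}x\subseteq U$ and ${\downarrow}x\cap V\subseteq{\Downarrow}x$, so
$$
f(U)\to f(V)\ \le\ f({\downarrow}x)\to f({\downarrow}x\cap V)\ \le\ f({\downarrow}x)\to f({\Downarrow}x).
$$
Thus $f(U)\to f(V)\le h$.

Conversely, we show $h\le f({\downarrow}x)\to f(V)$ for $x\in U$, by induction along the order of $X$. If $x\in V$, the right side is $1$. Otherwise $h\le f({\downarrow}x)\to f({\Downarrow}x)$ by definition, and by induction
$$
h\le\bigwedge_{y<x}\big(f({\downarrow}y)\to f(V)\big)=f({\Downarrow}x)\to f(V).
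$$
Transitivity of implication completes the induction. Taking the meet over $x\in U$ gives $h\le f(U)\to f(V)$. ∎

### 3.3. The extension

Given $f_0:D_0\to H$, define $f_{k+1}:D_{k+1}\to H$ recursively by $f_{k+1}(W)=\bigvee_{T\in W}\bar f_k(T)$, as (3) dictates.

**Lemma 2.** *For every $k\ge0$, the map $f_{k+1}$ is a lattice homomorphism, and $f_{k+1}[S]=\bar f_k(S)$ for all $S\subseteq X_k$. Consequently, by Lemma 1, for $U,V\in D_k$,*
$$
f_{k+1}(iU)=f_k(U),\qquad f_{k+1}(U\to_kV)=f_k(U)\to f_k(V). \tag{4}
$$

*Proof.* We use induction on $k$. Write $f=f_k$. It is a lattice homomorphism, so Lemma 1 applies. We establish two rules for subsets $S\subseteq X_k$.

**Deleting.** *If $k\geq1$ and $S$ violates (G) at $x\in S$, then $\bar f(S)=\bar f(S\setminus\{x\})$.*

Let $y\le x$ witness the violation, and let $p=r(y)$. Consider the following elements of $D_k$:
$$
A=i({\downarrow}p),\qquad B=i({\Downarrow}p),\qquad C=({\downarrow}p\to_{k-1}{\Downarrow}p)=\{z\in X_k:p\notin z\}.
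$$
By (4) for $k-1$ we have $f(C)=f(A)\to f(B)$. The set $A\setminus B$ consists of the elements with root $p$, so the violation says that $S\subseteq\big(({\downarrow}x\cap A)\Rightarrow B\big)$. Also $x\notin C$, because $p\in y\subseteq x$. Lemma 1 and currying give
$$
\begin{aligned}
\bar f(S)&\le\big(f({\downarrow}x)\wedge f(A)\big)\to f(B)\\
&=f({\downarrow}x)\to f(C)\\
&=\bar f({\downarrow}x\Rightarrow C)\ \le\ \bar f(X_k\setminus\{x\}).
\end{aligned}
$$
The rule follows because $\bar f$ sends intersections to meets.

**Splitting.** *For every $S$, we have $\bar f(S)=\bigvee_{x\in S}\bar f(S\cap{\downarrow}x)$.*

Indeed, $\bar f(S)\le f\big(\bigcup_{x\in S}{\downarrow}x\big)=\bigvee_{x\in S}f({\downarrow}x)$. Meet both sides with $\bar f(S)$ and distribute.

Now, given $S$, delete violating points one at a time until a good set $S'\subseteq S$ remains. By (1), $S'\cap{\downarrow}x\in[S]$ for each $x\in S'$. The two rules and the monotonicity of $\bar f$ give
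$$
\bar f(S)=\bar f(S')=\bigvee_{x\in S'}\bar f(S'\cap{\downarrow}x)\ \le\ f_{k+1}[S]\ \le\ \bar f(S).
$$
This proves the identity.

The map $f_{k+1}$ preserves finite joins by definition, and it sends the top element $[X_k]$ to $\bar f(X_k)=1$. For $W,W'\in D_{k+1}$, the set $W\cap W'$ is the union of the sets $[T\cap T']$ with $T\in W$ and $T'\in W'$. Therefore
$$
f_{k+1}(W\cap W')=\bigvee_{T,T'}\bar f(T\cap T')=\bigvee_{T,T'}\big(\bar f(T)\wedge\bar f(T')\big)=f_{k+1}(W)\wedge f_{k+1}(W').
$$
So $f_{k+1}$ is a lattice homomorphism. ∎

By (4), the maps $f_k$ combine to a Heyting homomorphism $D_\omega\to H$ extending $f_0$. **This proves the theorem.** ∎

**Example.** Take one generator $q$, so that $X_0$ is a chain $0<1$ and $q=\{0\}$. Then $X_1$ consists of $a=\{0\}$, $b=\{1\}$ and $c=\{0,1\}$. The elements of $X_2$ are $\{a\}$, $\{b\}$, $\{a,c\}$ and $\{a,b,c\}$. When $f_0$ is the inclusion into $D_\omega$, their values under $\bar f_1$ are $q$, $\neg q$, $\neg\neg q$ and $1$. The set $\{b,c\}$ violates (G) at $c$, and deleting $c$ preserves its value $\neg q$. The good set $\{a,b\}$ has value $q\vee\neg q$ and splits into $\{a\}$ and $\{b\}$.

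## 4. The rank 1 approximants

This section is not needed for the theorem. It shows that the same calculations give the descriptions of the two intermediate functors in [4], and it identifies our $\to_k$ with the implication used there.

A *weak implication* from a lattice $D$ to a lattice $L$ is a map ${\rightsquigarrow}:D\times D\to L$ satisfying
$$
\begin{gathered}
a\rightsquigarrow a=1,\qquad (a\rightsquigarrow b)\wedge(b\rightsquigarrow c)\le a\rightsquigarrow c,\\
a\rightsquigarrow(b\wedge c)=(a\rightsquigarrow b)\wedge(a\rightsquigarrow c),\qquad
(a\vee b)\rightsquigarrow c=(a\rightsquigarrow c)\wedge(b\rightsquigarrow c).
\end{gathered}
$$
It is a *pre-implication* if, in addition, $a\mapsto 1\rightsquigarrow a$ preserves finite joins. The lattices $\mathsf H(D)$ and $\mathsf K(D)$ of [4] are, by definition, the targets of the universal weak implication and the universal pre-implication from $D$.

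**Proposition 3** ([4, Theorems 3.7 and 4.2]). *Let $X$ be a finite poset. Let $Y$ be the poset of all subsets (respectively, all rooted subsets) of $X$, and put $[S]=\{T\in Y:T\subseteq S\}$. Then $(U,V)\mapsto[U\Rightarrow V]\in\mathcal O(Y)$ is the universal weak implication (respectively, pre-implication) from $\mathcal O(X)$.*

*Proof.* The four axioms hold for $\Rightarrow$, and $S\mapsto[S]$ preserves finite intersections. In the rooted case it also preserves finite unions of downsets. So the map is of the required kind.

Given another such map $\rightsquigarrow$, put
$$
m(S)=\bigwedge_{x\notin S}({\downarrow}x\rightsquigarrow{\Downarrow}x),\qquad g(W)=\bigvee_{T\in W}m(T).
$$
The axioms make $\rightsquigarrow$ antitone on the left and monotone on the right. They also give $a\rightsquigarrow b=a\rightsquigarrow(a\wedge b)$, which equals $1$ if $a\le b$. Together with the axioms, these are the only properties of $f(U)\to f(V)$ used in proving Lemma 1. Hence $m(U\Rightarrow V)=U\rightsquigarrow V$.

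Next, $g[S]=m(S)$. In the first case this holds because $S\in Y$. In the second it follows by splitting, since $m(U)=X\rightsquigarrow U$ preserves finite joins of downsets.

The last paragraph of the proof of Lemma 2 now shows that $g$ is a homomorphism. It sends $[U\Rightarrow V]$ to $U\rightsquigarrow V$, and the decomposition in (3) shows that it is the only homomorphism to do so. ∎

Thus $W\mapsto W\cap X_{k+1}$ presents $D_{k+1}$ as a quotient of $\mathsf K(D_k)$, and it sends the formal implication to $\to_k$. This is how the implication is defined in [4].

We also recover the description by repeatedly applying $\mathsf K$ and taking quotients. Put $E_0=D_0$ and $E_1=\mathsf K(E_0)$. For $k\ge1$, let $E_{k+1}$ be $\mathsf K(E_k)$ modulo
$$
1\rightsquigarrow(a\rightsquigarrow b)=(1\rightsquigarrow a)\rightsquigarrow(1\rightsquigarrow b)\qquad(a,b\in E_{k-1}). \tag{5}
$$
Let $E_\omega$ be the direct limit along the homomorphisms $a\mapsto1\rightsquigarrow a$.

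**Corollary 4.** *There is an isomorphism $E_\omega\cong D_\omega$ over $D_0$, under which the image of $E_k$ is $D_k$.*

*Proof.* By (5), $\rightsquigarrow$ is well defined on $E_\omega$. It is a weak implication with $1\rightsquigarrow a=a$. Hence
$$
a\wedge(a\rightsquigarrow b)=(1\rightsquigarrow a)\wedge(a\rightsquigarrow b)\le b.
$$
Also, $a\wedge c\le b$ implies $c=1\rightsquigarrow c\le a\rightsquigarrow(a\wedge c)\le a\rightsquigarrow b$. So $E_\omega$ is a Heyting algebra.

All the defining relations hold in every Heyting algebra, so a homomorphism from $D_0$ to a Heyting algebra extends uniquely, stage by stage. Thus $E_\omega$ is free over $D_0$, and the theorem gives the isomorphism. Both $D_k$ and the image of $E_k$ consist of the values of terms of depth at most $k$. ∎

**Remark.** One must take images here, because $E_2\to D_2$ need not be injective. Suppose $X_0$ contains a chain $0<1<2$, and let
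$$
\tau=\{\{0\},\{0,1\},\{1,2\},\{0,1,2\}\}.
$$
This rooted subset of $X_1$ satisfies (2). So the homomorphism $\mathsf K(D_1)\to\{0,1\}$ that tests membership of $\tau$ respects (5), and ${\downarrow}\tau$ and ${\Downarrow}\tau$ remain distinct in $E_2$. But $\tau$ violates (G) at $x=\{1,2\}$, $y=\{1\}$, so they coincide in $D_2$. This is consistent with [4, Proposition 5.4], where the equivalence of (5) and (G) assumes the closure property (1).

## References

1. R. N. Almeida, *Colimits and free constructions of Heyting algebras through Esakia duality*, arXiv:2402.08058.
2. R. N. Almeida, *Representations and model theory of free Heyting algebras*, PhD thesis, 2026.
3. R. N. Almeida and N. Bezhanishvili, *Coalgebraic semantics for intuitionistic modal logic*, arXiv:2406.10649.
4. N. Bezhanishvili and M. Gehrke, *Finitely generated free Heyting algebras via Birkhoff duality and coalgebra*, Logical Methods in Computer Science 7 (2:9) (2011), 1–24.
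5. C. Butz, *Finitely presented Heyting algebras*, BRICS report, Aarhus, 1998.
6. D. Coumans and S. van Gool, *On generalizing free algebras for a functor*, Journal of Logic and Computation 23 (2013), 645–672.
7. S. Ghilardi, *Free Heyting algebras as bi-Heyting algebras*, C. R. Math. Rep. Acad. Sci. Canada 14 (1992), 240–244.
8. S. Ghilardi and M. Zawadowski, *Sheaves, Games, and Model Completions*, Kluwer, 2002.
9. V. R. Pratt, *Models of program logics*, Proc. 20th IEEE Symposium on Foundations of Computer Science (1979), 115–122.
10. A. Urquhart, *Free Heyting algebras*, Algebra Universalis 3 (1973), 94–97.
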